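# BOXES, RESIDUALS AND TENSOR QUANTALES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Erné and Picado proved that a truncated tensor product of a poset with itself is a quantale, under the closure of the relation product, exactly when the poset is distributive at the bottom, and they found six further equivalent conditions. We give a short, self-contained proof of the whole theorem. Residuals and pseudocomplements of down-closed relations are written as intersections of *boxes*, relations of the form "$u\in U$ or $v\in V$", and a box is a tensor when $U$ and $V$ are closed. No iteration of preclosure operations, no universal property and no reduction to complete lattices is needed. The corresponding results for complete lattices, closure spaces and units are derived as well.

## 1. INTRODUCTION

Galois connections on a complete lattice $B$ can be encoded as *tensors*, that is, relations on $B$ whose rows and columns are principal ideals (Shmuely [8]). To multiply two of them, delete the pairs with a zero coordinate, form the relation product, and take the tensor it generates. Picado [5] showed that this gives a quantale when $B$ is a frame. Erné and Picado [1] showed that it gives a quantale iff $B$ is pseudocomplemented. Their main result [1, Theorem 8.1] is more general. It concerns an arbitrary poset, allows a different notion of ideal in each coordinate, and lists eight equivalent conditions. It is Theorem 4.1 below.

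The proof in [1] has two separate parts. For the multiplication, a one-step approximation to the tensor closure is shown to be a prenucleus, and a fixpoint argument transfers this property to the closure [1, Lemmas 2.1 and 8.2, Proposition 2.1]. For pseudocomplements, the tensor product is identified with a tensor product of ideal lattices, which is then analysed [1, Theorems 3.2 and 7.1, Propositions 6.1, 6.2 and 7.1].

We replace both parts by one computation. Write $x^\perp$ for the set of elements disjoint from $x$, write $xT$ and $Ty$ for the rows and columns of a relation $T$, and put $U\,\square\,V=\{(u,v): u\in U\text{ or }v\in V\}$. Among down-closed relations, the two residuals and the pseudocomplement are

$$R\to T=\bigcap_{(x,y)\in R} y^\perp\,\square\,xT,\qquad T\leftarrow R=\bigcap_{(x,y)\in R} Ty\,\square\,x^\perp,\qquad R^*=\bigcap_{(x,y)\in R} x^\perp\,\square\,y^\perp .$$

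If $T$ is a tensor and the sets $x^\perp$ are closed, all these boxes are tensors, and therefore so are their intersections. Conversely, for principal $R$ and empty $T$ each formula reduces to a single box, which has $x^\perp$ as a row or a column.

Several ingredients come from earlier work. Boxes and their notation are those of Grätzer and Wehrung [2], and a box occurs in the proof of [1, Proposition 7.1] as the pseudocomplement of a pure tensor. The passage from closedness under residuals to a quantale is standard (Niefield and Rosenthal [4], Rosenthal [7]); we include its proof. Our treatment of conditions (g) and (h), and of units, adapts arguments from [1]. The rule (0) below for multiplying pure tensors is an instance of Kruml's multiplication by a pairing [3], here a 2-form in the sense of Resende [6]. For a pseudocomplemented complete lattice, Kruml's construction yields a quantale structure through the universal property of the tensor product, but it does not address the converse or the other conditions. What we add is the three formulas and their use to prove the whole theorem.

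Section 2 contains the definitions, and Sections 3 and 4 contain the proof. Sections 5 and 6 give the consequences for complete lattices, closure spaces and units.

## 2. QUANTALES AND TRUNCATED TENSOR PRODUCTS

A *prequantale* is a complete lattice with a multiplication preserving all joins in each variable. It is a *quantale* if the multiplication is associative. Its *residuals* are determined by

$$q\le p\to r\iff p\cdot q\le r\iff p\le r\leftarrow q .$$

A *prenucleus* is an isotone, extensive self-map $j$ with $j(p)\cdot q\le j(p\cdot q)$ and $p\cdot j(q)\le j(p\cdot q)$. A *nucleus* is an idempotent prenucleus, or equivalently a closure operation with $j(p)\cdot j(q)\le j(p\cdot q)$. A *quantic quotient* is a meet-closed subset that contains $p\to r$ and $r\leftarrow p$ for each of its members $r$ and every $p$.

Fix a poset $B$ and families $\mathcal X,\mathcal Y\subseteq\mathcal PB$. For $X\subseteq B$, let $\Delta X$ be the intersection of the principal ideals ${\downarrow}x$ containing $X$. Let $\dot{\mathcal X}$ be $\mathcal X$ together with all singletons. An *$\mathcal X$-ideal* is a set that contains $\Delta X$ whenever it contains $X\in\dot{\mathcal X}$. The $\mathcal X$-ideals are down-sets, include the principal ideals, and are closed under intersections. The least one, $\bot_{\mathcal X}$, is $\{0\}$ if $\emptyset\in\mathcal X$ and $B$ has a least element $0$, and is empty otherwise. A map from $B$ to a complete lattice is *$\mathcal X$-ideal continuous* if preimages of principal ideals are $\mathcal X$-ideals. Put

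$$E=B\smallsetminus\bot_{\mathcal X},\qquad F=B\smallsetminus\bot_{\mathcal Y},\qquad \bot=\bot_{\mathcal X}\cup\bot_{\mathcal Y}.$$

In [1, Theorem 8.1] one truncated poset $\check B$ serves for both coordinates, so $E=F=\check B$ there. We also allow $E\ne F$, which is needed in Section 5.

Write $x\perp y$ if ${\downarrow}x\cap{\downarrow}y\subseteq\bot$. The *polar* of $x$ is $x^\perp=\{y\in B:x\perp y\}$. It contains $\bot$. If $x\in\bot$ then $x^\perp=B$, and otherwise $x\notin x^\perp$. The poset $B$ is *$\bot$-$(\mathcal X\cup\mathcal Y)$-distributive* if every polar is both an $\mathcal X$-ideal and a $\mathcal Y$-ideal. It is *pseudocomplemented* if each set $\{y:{\downarrow}x\cap{\downarrow}y=\Delta\emptyset\}$ has a greatest element $x^*$.

Call $U\subseteq B$ *left closed* if $U\cup\bot_{\mathcal X}$ is an $\mathcal X$-ideal, and *right closed* if $U\cup\bot_{\mathcal Y}$ is a $\mathcal Y$-ideal. These properties depend only on $U\cap E$ and $U\cap F$, respectively. The sets $\emptyset$, $B$ and ${\downarrow}x$ have both.

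The down-sets of $E\times F$ form a quantale $\mathcal Q$, with union as join and with the relation product

$$R\cdot S=\{(x,z):(x,y)\in R\text{ and }(y,z)\in S\text{ for some }y\}.$$

For $E=F$ this is the quantale $\mathcal Q\check B$ of [1]. A *tensor* is a set $T\subseteq E\times F$ whose columns $Ty=\{x:(x,y)\in T\}$ are left closed and whose rows $xT=\{y:(x,y)\in T\}$ are right closed. The tensors form the *truncated tensor product*

$$\mathcal T=B_{\mathcal X}\,\check\otimes\,B_{\mathcal Y}\subseteq\mathcal Q .$$

It is closed under intersections. It contains $\emptyset$ and the *pure tensors* $x\otimes y$, which are the principal down-sets of $E\times F$. We write $\overline R$ for the least tensor containing $R$, and put $R\odot S=\overline{R\cdot S}$.

The full tensor product $B_{\mathcal X}\otimes B_{\mathcal Y}$ consists of the relations on $B$ whose columns are $\mathcal X$-ideals and whose rows are $\mathcal Y$-ideals. Each of them contains the complement of $E\times F$, and deleting that complement is an order isomorphism onto $\mathcal T$.

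Three conditions of the theorem mention the isotone, extensive map $t:\mathcal Q\to\mathcal Q$ given by

$$t(R)=\bigcup\{(\Delta X\cap E)\times(\Delta Y\cap F): X\in\dot{\mathcal X},\ Y\in\dot{\mathcal Y},\ (X\cap E)\times(Y\cap F)\subseteq R\}.$$

This is $t_{\mathcal{XY}}$ of [1], because $\Delta X\cap E$ is empty if $X\cap E$ is, and is otherwise the cut of $E$ generated by $X\cap E$. Tensors are fixed by $t$: enlarge a rectangle first along columns and then along rows. Conversely, fixpoints of $t$ are tensors: take $Y$ or $X$ to be a singleton. So the least closure operation above $t$ is $\overline t(R)=\overline R$.

## 3. BOXES AND RESIDUALS

The *box* of two sets $U,V\subseteq B$ is

$$U\,\square\,V=\{(u,v)\in E\times F:u\in U\text{ or }v\in V\}.$$

A rectangle $M\times N\subseteq E\times F$ lies in $U\,\square\,V$ iff $M\subseteq U$ or $N\subseteq V$.

**Lemma 3.1.** *If $U$ is left closed and $V$ is right closed, then $U\,\square\,V$ is a tensor. The converse holds if some $x\in E\cap F$ lies outside $U\cup V$.*

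*Proof.* Each column is $E$ or $U\cap E$, and each row is $F$ or $V\cap F$. The column and the row at such an $x$ are $U\cap E$ and $V\cap F$. □

Let $R^*$ denote the largest member of $\mathcal Q$ disjoint from $R$. Empty intersections are read as $E\times F$.

**Lemma 3.2.** *For $R,T\in\mathcal Q$, the residuals in $\mathcal Q$ are*

$$R\to T=\bigcap_{(x,y)\in R}y^\perp\,\square\,xT,\tag{1}$$

$$T\leftarrow R=\bigcap_{(x,y)\in R}Ty\,\square\,x^\perp.\tag{2}$$

*If $E=F$, then*

$$R^*=\bigcap_{(x,y)\in R}x^\perp\,\square\,y^\perp.\tag{3}$$

*If $0\in E\smallsetminus F$, then* (3) *holds with $\emptyset$ in place of $x^\perp$, and symmetrically if $0\in F\smallsetminus E$.*

*Proof.* By the definition of the relation product,

$$(x\otimes y)\cdot(u\otimes v)=\begin{cases}\emptyset&\text{if }y\perp u,\\ x\otimes v&\text{otherwise.}\end{cases}\tag{0}$$

So this product lies in $T$ iff $(u,v)\in y^\perp\,\square\,xT$. Since $R$ is the union of the $x\otimes y$ with $(x,y)\in R$, we get (1). Exchanging the factors gives (2). If $E=F$, then $x\otimes y$ and $u\otimes v$ are disjoint iff $x\perp u$ or $y\perp v$, which gives (3). If $0\in E\smallsetminus F$, they are disjoint iff $y\perp v$. □

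For a pure tensor $R=x\otimes y$, only the term at $(x,y)$ is needed. In particular, if $x\notin\bot$ and $P=x\otimes x$, then

$$P\to\emptyset=x^\perp\,\square\,\emptyset,\qquad \emptyset\leftarrow P=\emptyset\,\square\,x^\perp,\qquad\text{and, if }E=F,\quad P^*=x^\perp\,\square\,x^\perp.\tag{4}$$

## 4. TENSOR QUANTALES

**Theorem 4.1** (Erné and Picado [1, Theorem 8.1]). *Let $B$ be a poset and $\mathcal X,\mathcal Y\subseteq\mathcal PB$, with $E=F=\check B$. The following are equivalent.*

(a) *$B$ is $\bot$-$(\mathcal X\cup\mathcal Y)$-distributive.*

(b) *$t$ is a prenucleus on $\mathcal Q$.*

(c) *$\overline t$ is a nucleus on $\mathcal Q$.*

(d) *$\mathcal T$ is a quantic quotient of $\mathcal Q$.*

(e) *$(\mathcal T,\odot)$ is a quantale.*

(f) *$\mathcal T$, or equivalently $B_{\mathcal X}\otimes B_{\mathcal Y}$, is pseudocomplemented.*

(g) *Some (pre)nucleus $j$ on $\mathcal Q$ satisfies $t\le j$ and $j(\emptyset)=\emptyset$.*

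(h) *There are order embeddings $g,h$ of $B$ in a (pre)quantale $Q$, respectively $\mathcal X$- and $\mathcal Y$-ideal continuous, with $x\perp y\iff g(x)\cdot h(y)=0_Q$.*

*They all hold if $B$ is pseudocomplemented. For $E\neq F$ the same is true, except that* (f) *need not imply the other conditions.*

*Proof.* Polars contain $\bot$, so (a) says that each polar is left and right closed.

(a) ⇒ (d) and (f). Let $T$ be a tensor and $R\in\mathcal Q$. By Lemma 3.1, every box in Lemma 3.2 is a tensor. Hence $R\to T$, $T\leftarrow R$ and $R^*$ are tensors.

(d) ⇒ (c). Put $T=\overline{R\cdot S}$. The tensor $R\to T$ contains $S$, so $R\cdot\overline S\subseteq T$. Then the tensor $T\leftarrow\overline S$ contains $R$, so $\overline R\cdot\overline S\subseteq T$.

(c) ⇒ (e). Closure maps $\mathcal Q$ onto $\mathcal T$ and preserves joins. By (c), it also satisfies $\overline{R\cdot S}=\overline R\odot\overline S$. So $\mathcal T$ inherits the quantale laws from $\mathcal Q$.

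(e) ⇒ (h). Let $Q$ be $\mathcal T$ with the opposite multiplication, and put $g(x)={\downarrow}x\,\square\,\emptyset$ and $h(y)=\emptyset\,\square\,{\downarrow}y$. The product of $g(x)$ and $h(y)$ in $Q$ is the closure of $h(y)\cdot g(x)$, which is empty iff $x\perp y$. For each tensor $T$, the set

$$\{x\in B:g(x)\subseteq T\}=\bigcap_{y\in F}(Ty\cup\bot_{\mathcal X})$$

is an $\mathcal X$-ideal. For $T=g(z)$ it is ${\downarrow}z$ (if $F$ is empty, then $B=\{z\}$). Thus $g$ is an $\mathcal X$-ideal continuous order embedding. The argument for $h$ is symmetric.

(h) ⇒ (a). The polar $x^\perp$ is the preimage of ${\downarrow}(0_Q\leftarrow h(x))$ under $g$, and of ${\downarrow}(g(x)\to0_Q)$ under $h$.

(a) ⇒ (b). Put $T=R\cdot S$, so that $R\subseteq T\leftarrow S$. Take a rectangle $(X\cap E)\times(Y\cap F)\subseteq R$ as in the definition of $t$, and let $(x,y)\in S$. By (2), the rectangle lies in $Ty\,\square\,x^\perp$. So $X\cap E\subseteq Ty$ or $Y\cap F\subseteq x^\perp$. In the first case $\Delta X\cap E\subseteq t(T)y$, and in the second $\Delta Y\subseteq x^\perp$ by (a). Therefore $t(R)\subseteq t(T)y\,\square\,x^\perp$ for all $(x,y)\in S$. By (2) again, $t(R)\cdot S\subseteq t(T)$. The inclusion $R\cdot t(S)\subseteq t(T)$ follows from (1) in the same way.

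(b) ⇒ (g) and (c) ⇒ (g). Take $j=t$ and $j=\overline t$, respectively.

(g) ⇒ (a). Let $x\notin\bot$, $P=x\otimes x$ and $W=P\to\emptyset$. Then

$$P\cdot t(W)\subseteq P\cdot j(W)\subseteq j(P\cdot W)=j(\emptyset)=\emptyset .$$

So $t(W)\subseteq W$, and $W$ is a tensor. Likewise $\emptyset\leftarrow P$ is a tensor. By (4) and Lemma 3.1, $x^\perp$ is left and right closed.

(f) ⇒ (a) when $E=F$. Let $x\notin\bot$ and $P=x\otimes x$. The pseudocomplement of $P$ in $\mathcal T$ contains exactly the pure tensors disjoint from $P$, so it equals $P^*$. By (4) and Lemma 3.1, $x^\perp$ is left and right closed.

Finally, let $B$ be pseudocomplemented. If $\bot=\Delta\emptyset$, then $x^\perp={\downarrow}x^*$ for all $x$. Otherwise $B$ has a least element and $\bot=\emptyset$, so all polars equal $\bot$. In both cases (a) holds. □

**Example 4.1.** The exception for $E\ne F$ cannot be removed. Let $B$ be the five-element lattice with three atoms, and let $\mathcal X=\mathcal PB\smallsetminus\{\emptyset\}$ and $\mathcal Y=\{\emptyset\}$. Every polar is right closed, so $R^*=\bigcap_{(x,y)\in R}\emptyset\,\square\,y^\perp$ is always a tensor, and (f) holds. But the polar of an atom contains the other two atoms and not their join, so (a) fails.

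## 5. COMPLETE LATTICES AND CLOSURE SPACES

For a complete lattice $B$, let $Ant_{\mathcal X}(B,B)$ be the pointwise ordered set of antitone maps $f:B\to B$ with $f(\bigvee X)=\bigwedge f[X]$ for all $X\in\mathcal X$. For $\mathcal X=\mathcal PB$ this is the lattice $Gal(B,B)$ of Galois maps.

Take $\mathcal Y=\mathcal PB$, so that the $\mathcal Y$-ideals are the principal ideals. A subset of $E\times F$ with right closed rows has the form $\{(x,y)\in E\times F:y\le f(x)\}$ for a unique $f:B\to B$ that equals $1$ on $\bot_{\mathcal X}$. Its columns are left closed iff all the sets $\{x:y\le f(x)\}$ are $\mathcal X$-ideals, that is, iff $f\in Ant_{\mathcal X}(B,B)$. Hence $\mathcal T\simeq Ant_{\mathcal X}(B,B)$, and we transfer $\odot$ along this isomorphism.

**Corollary 5.1** ([1, Theorem 8.2]). *A complete lattice $B$ is pseudocomplemented iff any one of* (b)–(h) *holds for $\mathcal X=\mathcal Y=\mathcal PB$. Here $\mathcal T\simeq Gal(B,B)$, and continuity in* (h) *means preservation of joins. Each of the following conditions is also equivalent:*

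(i) *$Ant_{\mathcal X}(B,B)$ is a quantale for every $\mathcal X\subseteq\mathcal PB$.*

(j) *$Ant_{\mathcal X}(B,B)$ is pseudocomplemented for every $\mathcal X\subseteq\mathcal PB$.*

*Proof.* For $\mathcal X=\mathcal Y=\mathcal PB$, condition (a) says that all polars are principal ideals. This gives the first claim, and shows that (i) and (j) each force $B$ to be pseudocomplemented. The converse is the final part of Theorem 4.1. □

In a closure space, put $x\le y$ if $x\in\overline{\{y\}}$. Use the closed sets as both kinds of ideals, and the closure of $\emptyset$ as $\bot$. The definitions of polars, tensors and $\odot$ then apply unchanged.

**Corollary 5.2** (cf. [1, Theorems 7.1 and 8.3]). *All polars of a closure space are closed iff its truncated tensor square is a quantale under $\odot$, and iff that square is pseudocomplemented.*

*Proof.* Omit from (h) the requirement that $g$ and $h$ be embeddings, which is not used in (h) ⇒ (a). Then Section 3, the cycle (a) ⇒ (d) ⇒ (c) ⇒ (e) ⇒ (h) ⇒ (a), and (a) ⇔ (f) use only that the ideals form a closure system of down-sets containing every ${\downarrow}x$. □

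## 6. UNITAL TENSOR QUANTALES

Let $\mathcal X=\mathcal Y=\mathcal PB$, so that $E=F$, and let $A$ be the set of *atoms*, the minimal elements of $E$. The poset $B$ is *atomistic* if each $x$ is the join of $A\cap{\downarrow}x$, that is, if $x\in\Delta(A\cap{\downarrow}x)$.

**Theorem 6.1** (cf. [1, Proposition 9.1 and Theorem 9.1]). *The multiplication $\odot$ has a neutral element iff the poset $B$ is atomistic. For a complete lattice $B$, $(\mathcal T,\odot)$ is a unital quantale iff $B$ is isomorphic to a power set.*

*Proof.* The set $D=\{(a,a):a\in A\}$ is a tensor, and $D\cdot T=T\cap(A\times E)$ for every tensor $T$. Suppose $B$ is atomistic and $(x,y)\in T$. The column of $D\odot T$ at $y$ contains $A\cap{\downarrow}x$, hence $x$. Thus $D\odot T=T$, and symmetrically $T\odot D=T$.

Conversely, let $I$ be neutral. A pair $(x,y)\in I$ lies in $I\cdot(y\otimes y)\subseteq y\otimes y$ and in $(x\otimes x)\cdot I\subseteq x\otimes x$, so $x=y$. As $I$ is a down-set, $I\subseteq D$. For $x\in E$, the tensor $\Delta(A\cap{\downarrow}x)\,\square\,\emptyset$ therefore contains $I\cdot(x\otimes x)$, and hence its closure $x\otimes x$. So $B$ is atomistic.

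By Corollary 5.1, it remains to show that an atomistic pseudocomplemented complete lattice is isomorphic to a power set; the converse is clear. The map $x\mapsto A\cap{\downarrow}x$ is an order embedding of $B$ in $\mathcal PA$. If $M\subseteq A$ and $a\in A\smallsetminus M$, then $\bigvee M\le a^*$, so $a\not\le\bigvee M$. Hence $M$ is the image of $\bigvee M$. □
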